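\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{TheoremA}{Theorem A}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ol}{\overline}
\newcommand{\hh}{\widehat{h}}
\newcommand{\ac}{\widehat{c}_1}
\newcommand{\adeg}{\widehat{\operatorname{deg}}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\zero}{\operatorname{div}}

\begin{document}

\title[Hodge index theorem for a family of curves]
{A short proof of the arithmetic Hodge index theorem
for a family of semi-stable curves}
\author{Claude}
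\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kawaguchi's arithmetic Hodge index theorem over
a finitely generated field, including its criterion for equality.
The intersection number is identified with the canonical height by
showing that a certain homomorphism from the Jacobian to $\RR$ is bounded.
\end{abstract}

\maketitle

\section*{Introduction}

Faltings \cite{Fa} and Hriljac \cite{Hr} expressed the N\'eron--Tate height
on the Jacobian of a curve over a number field as an intersection number on
an arithmetic surface. Kawaguchi \cite{Ka} extended their result to finitely
generated fields, with the heights of Moriwaki \cite{Mo}.
The aim of this paper is to give a simpler proof of his theorem,
which reads as follows (see \S\S 1--2 for the terminology).

\begin{TheoremA}[{\cite[Theorem 5.2]{Ka}}; cf. Theorem~\ref{thm:main}]
Let $K$ be a finitely generated field of transcendence degree $d$ over $\QQ$,
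with a polarization $\ol{B}=(B,\ol{H})$. Let $L_K$ be a line bundle of degree
zero on a geometrically irreducible regular projective curve $X_K$ over $K$.
Suppose that $(f:X\to B,\ol{L})$ is a model of $(X_K,L_K)$ for which $f$ is
semi-stable, $X_\CC$ and $B_\CC$ are non-singular, and $f_\CC$ is smooth.
Let $\hh$ be the canonical height on the Jacobian attached to $\ol{B}$ and to
the translate of the theta divisor by a theta characteristic. Then
\[
\adeg\left(\ac(\ol{L})^2\cdot\ac(f^*\ol{H})^d\right)\leq-2\hh([L_K]).
\]
When $H$ is ample and $c_1(\ol{H})$ is positive, equality is equivalent to
the following two conditions together:
\begin{enumerate}
\item[(a)] $L$ has degree zero on all fibral curves over some open set
$B''\subset B$ whose complement has codimension at least two;
\item[(b)] the metric of $\ol{L}$ is flat on every fiber of $f_\CC$.
\end{enumerate}
\end{TheoremA}

The difficult part is the equality for a line bundle satisfying (a) and (b).
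In \cite{Ka} it is obtained from the arithmetic Riemann--Roch theorem, the
relative Picard scheme, and a comparison of Quillen, Faltings and theta
metrics, after an alteration of $B$. Yuan and Zhang later proved a
vector-valued refinement of the height identity
(\cite[Theorem 6.5.1]{YZ}; see also \cite{YZ2}, and \cite{Ca} for function
fields). Their proof takes place in the theory of adelic line bundles, where
invariant line bundles are built as limits over infinitely many models and
the Deligne pairing is extended to these limits.

Our argument uses none of these tools, nor the theorem of Faltings and
Hriljac. If $\ol{L}$ satisfies (a) and (b), its height function, extended
linearly to divisors, vanishes on principal divisors. It thus defines a
homomorphism from the Jacobian to $\RR$. The sum of this homomorphism and the
canonical height pairing with $[L_K]$ is bounded on the curve. Every point of
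the Jacobian is a sum of $g$ points of the curve, where $g$ is the genus. So
the sum is bounded everywhere, and is therefore zero. Evaluation at $[L_K]$
gives the equality.

The use of a bounded homomorphism is borrowed from N\'eron's proof of the
uniqueness of his local symbols (\cite{Ne}; see also \cite[Chapter 11]{La}),
on which the approach of \cite{Hr} is based. Our point is to apply it once,
directly to global heights, so that no local symbol has to be constructed or
integrated over the places of $K$. The passage to a general $\ol{L}$ is the
usual decomposition into a flat and a vertical part, as in
\cite{Fa,Hr,Ka,YZ2}. In particular, Lemmas~\ref{lem:finite} and
\ref{lem:infinite} are counterparts of
\cite[Lemma 5.6 and Proposition 3.2]{Ka}; we prove them here,
without changing the base $B$.

In \S 1, we list the formal properties of intersection numbers and heights
that we need. In \S 2, we characterize the canonical height pairing of a
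Jacobian. In \S 3, we treat flat line bundles and deduce Theorem~A.

\section{Intersection numbers and heights}

This section fixes the notation and recalls standard facts from
\cite[\S 1 and \S 3]{Mo}. Tensor products are written additively.
All metrics are $C^\infty$ and invariant under complex conjugation.

An \emph{arithmetic variety} is an integral scheme, flat and quasi-projective
over $\ZZ$. A \emph{polarization} $(B,\ol{H})$ of $K$ consists of a normal
projective arithmetic variety $B$ with function field $K$ and a nef hermitian
$\QQ$-line bundle $\ol{H}$ on $B$. Here \emph{nef} means that $c_1(\ol{H})$
is semi-positive and $\adeg(\ol{H}|_C)\geq0$ for every integral curve
$C\subset B$. A \emph{model} of a projective $K$-variety with a line bundle
is an arithmetic variety projective over $B$, with a hermitian $\QQ$-line
bundle, having the given pair as its generic fiber.

Let $B^{(1)}$ be the set of points of codimension one in $B$. For
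$\xi\in B^{(1)}$, we write $\OO_\xi$ for its local ring, which is a discrete
valuation ring, and $\Gamma_\xi$ for its closure. We put
\[
w_\xi=\adeg\left(\ac(\ol{H}|_{\Gamma_\xi})^d\right).
\]
If the residue field $k(\xi)$ has characteristic $\ell>0$, then $w_\xi$ is
$\log\ell$ times the degree of the $\FF_\ell$-variety $\Gamma_\xi$ with
respect to $H$. In this case $w_\xi\geq0$ because $H|_{\Gamma_\xi}$ is nef,
and $w_\xi>0$ if $H$ is ample.

Let $X_K$ be a curve as in Theorem~A, and let $p:Y\to B$ be a projective
morphism of arithmetic varieties with generic fiber $X_K$. We assume that
$B_\CC$ is non-singular and $p_\CC$ is smooth. For hermitian $\QQ$-line
bundles $\ol{M},\ol{N}$ and a prime divisor $Z$ on $Y$, we set
\begin{align*}
(\ol{M}\cdot\ol{N})
 &=\adeg\left(\ac(\ol{M})\cdot\ac(\ol{N})\cdot\ac(p^*\ol{H})^d\right),\\
(\ol{M}\cdot Z)
 &=\adeg\left(\ac(\ol{M}|_Z)\cdot\ac(p^*\ol{H}|_Z)^d\right).
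\end{align*}
The first pairing is symmetric, bilinear and invariant under birational
pull-back. The second is extended linearly in $Z$. If $N$ is a line bundle
with a non-zero rational section $s$, the inductive formula for intersection
numbers reads
\begin{equation}\label{eq:induction}
(\ol{M}\cdot\ol{N})=(\ol{M}\cdot\zero(s))
-\int_{Y(\CC)}\log\Vert s\Vert\;c_1(\ol{M})\wedge p^*c_1(\ol{H})^d.
\end{equation}
If $Z$ does not dominate $B$ and $\xi$ is the generic point of $p(Z)$,
the projection formula for $Z\to p(Z)$ gives
\begin{equation}\label{eq:projection}
(\ol{M}\cdot Z)=
\begin{cases}
w_\xi\deg(M|_{Z_\xi})&\text{if $\xi\in B^{(1)}$},\\
0&\text{otherwise},
\end{cases}
\end{equation}
where the degree is taken over $k(\xi)$. This is \cite[Proposition 1.3]{Mo}
when $Z$ is flat over $\ZZ$, and the ordinary projection formula when $Z$
lies over a finite field.

For $P\in X_K(\ol{K})$, let $\Delta_P$ be the closure in $Y$ of the
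corresponding closed point of $X_K$. The height of $P$ is
\begin{equation}\label{eq:height}
h_{\ol{M}}(P)=\frac{(\ol{M}\cdot\Delta_P)}{[K(P):K]}.
\end{equation}
The same definition applies to a model of any projective $K$-variety. Over
a finite extension $K'$ of $K$, one uses the induced polarization and divides
by $[K':K]$. In this way every line bundle $N$ on a projective variety over
$\ol{K}$ has a height $h_N$, which is independent of the model up to a
bounded function. As over number fields,
\begin{equation}\label{eq:machine}
h_{N+N'}=h_N+h_{N'}+O(1),\qquad h_{j^*N}=h_N\circ j+O(1)
\end{equation}
for any morphism $j$ of projective varieties over $\ol{K}$
(\cite[\S 3.3]{Mo}). If $N$ is a symmetric line bundle on an abelian variety,
its \emph{canonical height} $\hh_N(y)=\lim_{n\to\infty}4^{-n}h_N(2^ny)$ is a
quadratic form, and $\hh_N=h_N+O(1)$.

\section{The theta divisor}

In this section, we show that the canonical height pairing can be recognized
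from heights on the curve which are known only up to bounded functions.

Let $g$ be the genus of $X_K$ and $J$ its Jacobian, so that
$J(\ol{K})=\Pic^0(X_{\ol{K}})$. Let $W\subset\Pic^{g-1}(X_{\ol{K}})$ be the
divisor of effective classes, and let $\kappa$ be a theta characteristic.
The divisor $\Theta=W-\kappa$ on $J_{\ol{K}}$ is symmetric. We put
\[
\hh=\hh_{\OO(\Theta)},\qquad
\langle x,y\rangle=\hh(x+y)-\hh(x)-\hh(y).
\]
This pairing is bilinear, hence extends to $J(\ol{K})\otimes\QQ$, and
$\langle x,x\rangle=2\hh(x)$. When $g=0$, we have $J=0$ and $\hh=0$.

For $g\geq1$ we use a classical theorem of Riemann
(\cite[Lemmas 6.7 and 6.8]{Mi}): for every divisor class $D$ of degree $g$ on
$X_{\ol{K}}$, the pull-back of $\OO(W)$ by $P\mapsto D-[P]$ has class $D$.
For a class $a$ of degree one, define $j_a:X_{\ol{K}}\to J_{\ol{K}}$ by
$j_a(P)=a-[P]$. Taking $D=\kappa+a$, we get
\begin{equation}\label{eq:riemann}
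j_a^*\OO(\Theta)=\kappa+a\quad\text{in }\Pic(X_{\ol{K}}).
\end{equation}

\begin{Proposition}\label{prop:key}
Let $x\in\Pic^0(X_{\ol{K}})$, and let $h_x$ be a height on $X_K(\ol{K})$
attached to the line bundle $x$. If $\lambda:\Pic(X_{\ol{K}})\to\RR$ is a
homomorphism with $\lambda([P])=h_x(P)+O(1)$, then
\[
\lambda(y)=-\langle x,y\rangle\quad\text{for all }y\in J(\ol{K}).
\]
\end{Proposition}

\begin{proof}
We may assume $g\geq1$. Fix a class $a$ of degree one.
By \eqref{eq:machine} and \eqref{eq:riemann}, as functions of
$P\in X_K(\ol{K})$,
\begin{align*}
\langle x,j_a(P)\rangle
&=\hh(j_{a+x}(P))-\hh(j_a(P))-\hh(x)\\
&=h_{\kappa+a+x}(P)-h_{\kappa+a}(P)+O(1)=h_x(P)+O(1).
\end{align*}
On the other hand,
$\lambda(j_a(P))=\lambda(a)-\lambda([P])=-h_x(P)+O(1)$.
Hence the homomorphism $\phi(y)=\lambda(y)+\langle x,y\rangle$ on $J(\ol{K})$
satisfies $|\phi(j_a(P))|\leq c$ for a constant $c$ independent of $P$.

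For any $y\in J(\ol{K})$, the class $ga-y$ has degree $g$, so it contains an
effective divisor $P_1+\dots+P_g$. Then $y=j_a(P_1)+\dots+j_a(P_g)$ and
$|\phi(y)|\leq gc$. Applying this bound to all multiples of $y$,
we find $\phi(y)=0$.
\end{proof}

\section{Self-intersection and canonical height}

Let $p:Y\to B$ be as in \S 1. We call a hermitian $\QQ$-line bundle $\ol{M}$
on $Y$ \emph{flat} if
\begin{enumerate}
\item[(F1)] $M$ has degree zero on each irreducible component of $Y_\xi$,
for all $\xi\in B^{(1)}$;
\item[(F2)] $c_1(\ol{M})$ restricts to zero on $Y_b$, for all $b\in B(\CC)$.
\end{enumerate}
We begin with the flat case of the theorem, in bilinear form.

\begin{Proposition}\label{prop:flat}
Let $\ol{M}$ and $\ol{N}$ be hermitian $\QQ$-line bundles on $Y$ of degree
zero on $X_K$. If $\ol{M}$ is flat, then
\[
(\ol{M}\cdot\ol{N})=-\langle[M_K],[N_K]\rangle.
\]
\end{Proposition}

\begin{proof}
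By bilinearity, we may assume that $M$ and $N$ are line bundles. Extend
$h_{\ol{M}}$ linearly to divisors on $X_{\ol{K}}$. By \eqref{eq:height}, it
is invariant under $\Gal(\ol{K}/K)$, and its value on a divisor defined over
$K$ is the intersection number of $\ol{M}$ with the closure of that divisor.

Let $s$ be a non-zero rational section of $N$. Since $c_1(\ol{H})^d$ has top
degree on $B(\CC)$, (F2) gives $c_1(\ol{M})\wedge p^*c_1(\ol{H})^d=0$.
By (F1) and \eqref{eq:projection}, the components of $\zero(s)$ which do not
dominate $B$ contribute nothing to $(\ol{M}\cdot\zero(s))$.
Thus \eqref{eq:induction} becomes
\begin{equation}\label{eq:flat}
(\ol{M}\cdot\ol{N})=h_{\ol{M}}\left(\zero(s)|_{X_K}\right).
\end{equation}

Applied to the trivial hermitian line bundle in place of $\ol{N}$, this shows
that $h_{\ol{M}}(\zero(r))=0$ for every non-zero rational function $r$ on
$X_K$. If $r$ is only defined over a finite Galois extension $K'$ of $K$,
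its norm is a rational function on $X_K$, so that
\[
[K':K]\,h_{\ol{M}}(\zero(r))
=h_{\ol{M}}\Bigl(\zero\prod_{\sigma\in\Gal(K'/K)}\sigma(r)\Bigr)=0.
\]
Therefore $h_{\ol{M}}$ induces a homomorphism
$\lambda:\Pic(X_{\ol{K}})\to\RR$. By definition, $P\mapsto\lambda([P])$ is a
height attached to $M_K$. Now \eqref{eq:flat} and Proposition~\ref{prop:key}
give $(\ol{M}\cdot\ol{N})=\lambda([N_K])=-\langle[M_K],[N_K]\rangle$.
\end{proof}

We turn to the general case.

\begin{Theorem}\label{thm:main}
Let $(f:X\to B,\ol{L})$ be a model of $(X_K,L_K)$ with $\deg L_K=0$, such
that $f$ is semi-stable, $X_\CC$ and $B_\CC$ are non-singular, and $f_\CC$ is
smooth. Then
\[
(\ol{L}\cdot\ol{L})\leq-2\hh([L_K]).
\]
If $H$ is ample and $c_1(\ol{H})$ is positive, then equality holds exactly
when $\ol{L}$ satisfies conditions \textup{(a)} and \textup{(b)} of
Theorem~A.
\end{Theorem}

The first two lemmas below correct $\ol{L}$ to a flat line bundle, and the
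third serves to compare (a) with (F1). Let $S$ be the set of
$\xi\in B^{(1)}$ for which $X_\xi$ is not smooth. The image of the non-smooth
locus of $f$ is closed and does not meet $B_\QQ$. Hence $S$ is finite, and
its points have positive residue characteristic.

\begin{Lemma}\label{lem:finite}
There are a projective morphism $\mu:Y\to X$ of arithmetic varieties which is
an isomorphism over $X_\QQ$, and a $\QQ$-Cartier divisor $V$ on $Y$ supported
over $\bigcup_{\xi\in S}\Gamma_\xi$, with the following properties:
\begin{enumerate}
\item[(i)] $\mu^*L+\OO_Y(V)$ satisfies \textup{(F1)};
\item[(ii)] for $\xi\in S$, the restriction $V_\xi$ of $V$ to
$Y_{\OO_\xi}=Y\times_B\Spec\OO_\xi$ has self-intersection $V_\xi^2\leq0$,
and $V_\xi^2=0$ if and only if $L$ has degree zero on every component of
$X_\xi$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\xi\in S$. The semi-stable curve $X_{\OO_\xi}$ has smooth generic fiber,
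so it becomes regular after finitely many blow-ups of closed points of the
special fiber. Indeed, its singular points are \'etale locally of the form
$z_1z_2=t^n$ with $t$ a uniformizer and $n\geq2$, and a blow-up lowers $n$ by
two (cf.~\cite[\S 10.3]{Li}). Perform these blow-ups on $X$, taking the
closures of the points as centers. The centers lie over $\Gamma_\xi$, so
nothing changes over $B_\QQ$ or over the other points of $B^{(1)}$.

Having done this for all $\xi\in S$, blow up the product of the ideal sheaves
of the closures of all components $C$ of the fibers over $S$, and call the
result $Y$. This last step has no effect over $\OO_\xi$, where the ideals are
already invertible. Thus $Y_{\OO_\xi}$ is regular, and each component $C$ of
$Y_\xi$ is the restriction of a Cartier divisor $E_C$ on $Y$ supported over
$\Gamma_\xi$.

By Zariski's lemma (\cite[Theorem 9.1.23]{Li}), the intersection form on the
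$\QQ$-vector space spanned by the components of the connected fiber $Y_\xi$
is negative semi-definite, and its kernel is spanned by the whole fiber.
The linear form $C\mapsto\deg(\mu^*L|_C)$ vanishes on the whole fiber,
because $\deg L_K=0$. Hence there is $V_\xi=\sum_Ce_CC$, with $e_C\in\QQ$,
such that
\[
V_\xi\cdot C=-\deg(\mu^*L|_C)\quad\text{for every component $C$ of $Y_\xi$}.
\]
Put $V=\sum_{\xi\in S}\sum_{C\subset Y_\xi}e_CE_C$. Then (F1) holds over $S$
by construction. It holds over the other points of $B^{(1)}$ because the
fibers there are irreducible. Finally $V_\xi^2\leq0$, with equality if and
only if $V_\xi$ is in the kernel, that is, $\mu^*L$ has degree zero on every
component of $Y_\xi$. Since $Y_\xi\to X_\xi$ is surjective, this is
equivalent to the condition in (ii).
\end{proof}

\begin{Lemma}\label{lem:infinite}
There is a real $C^\infty$ function $u$ on $X(\CC)$, invariant under complex
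conjugation, such that
$c_1(\ol{L})+\frac{\sqrt{-1}}{\pi}\partial\ol{\partial}u$
restricts to zero on $X_b$ for all $b\in B(\CC)$.
\end{Lemma}

\begin{proof}
On the compact connected Riemann surface $X_b$, consider
$\sqrt{-1}\partial\ol{\partial}$ as an operator from real functions of
Sobolev class $k+2$ to real $2$-forms of Sobolev class $k$, where $k\geq0$.
Its kernel consists of the constants, and its image of the forms with
integral zero. So, if $\omega$ is a K\"ahler form on $X(\CC)$, the operator
\[
T_b(v)=\frac{\sqrt{-1}}{\pi}\partial\ol{\partial}v
+\Bigl(\int_{X_b}v\,\omega\Bigr)\omega|_{X_b}
\]
is invertible. Put $u|_{X_b}=-T_b^{-1}(c_1(\ol{L})|_{X_b})$. Since
$\int_{X_b}c_1(\ol{L})=0$, integration over $X_b$ gives
$\int_{X_b}u\,\omega=0$, and so $u$ solves the required equation on $X_b$.

In a local $C^\infty$ trivialization of $f_\CC$, the bounded operator $T_b$
depends smoothly on $b$, and hence so does its inverse. As this holds for
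every $k$, the function $u$ is $C^\infty$ on $X(\CC)$ by Sobolev's embedding
theorem. It remains to average $u$ with its pull-back by complex conjugation.
\end{proof}

\begin{Lemma}\label{lem:open}
Condition \textup{(a)} of Theorem~A holds if and only if $L$ has degree zero
on every component of $X_\xi$ for all $\xi\in S$.
\end{Lemma}

\begin{proof}
We may assume that $L$ is a line bundle. Let $U$ be the set of $b\in B$ such
that $L$ has degree zero on every component of $X_b$. Take an ample line
bundle $A$ on $X$, and let $n$ be its degree on the fibers. A component $C$
of a fiber has $1\leq\deg(A|_C)\leq n$. Hence $b\in U$ if and only if both
$A+nL$ and $A-nL$ are ample on $X_b$. Since ampleness on the fiber is an open
condition on the base (\cite[4.7.1]{EGA}), $U$ is open.

Condition (a) says that $U$ contains an open set whose complement has
codimension at least two. (As $U$ is open, it makes no difference whether (a)
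is tested over all points of $B''$ or over closed points only.)
This is equivalent to $B^{(1)}\subset U$, and hence to $S\subset U$, because
the fibers over $B^{(1)}\setminus S$ are irreducible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\mu:Y\to X$, $V$ and $u$ from Lemmas~\ref{lem:finite} and
\ref{lem:infinite}; note that $Y(\CC)=X(\CC)$. Let $\ol{N}$ be $\OO_Y(V)$
with the metric for which the canonical section has norm $e^{-u}$. Then
$c_1(\ol{N})=\frac{\sqrt{-1}}{\pi}\partial\ol{\partial}u$, so that
$\ol{M}=\mu^*\ol{L}+\ol{N}$ is flat. Since $M_K=L_K$ and $N_K$ is trivial,
Proposition~\ref{prop:flat} gives $(\ol{M}\cdot\ol{M})=-2\hh([L_K])$ and
$(\ol{M}\cdot\ol{N})=0$. Expanding the square of
$\mu^*\ol{L}=\ol{M}-\ol{N}$, we obtain
\[
(\ol{L}\cdot\ol{L})=-2\hh([L_K])+(\ol{N}\cdot\ol{N}).
\]

We compute the last term by \eqref{eq:induction}, using the canonical section
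of a multiple of $N$. By \eqref{eq:projection}, we have
$(\ol{N}\cdot V)=\sum_{\xi\in S}w_\xi V_\xi^2$. By Stokes' theorem,
$\int_{X_b}u\,c_1(\ol{N})=-\mathcal{E}(b)$, where
\[
\mathcal{E}(b)=\frac{\sqrt{-1}}{\pi}\int_{X_b}
\partial u\wedge\ol{\partial}u\geq0.
\]
Therefore
\begin{equation}\label{eq:defect}
(\ol{L}\cdot\ol{L})+2\hh([L_K])
=\sum_{\xi\in S}w_\xi V_\xi^2-\int_{B(\CC)}\mathcal{E}\,c_1(\ol{H})^d.
\end{equation}
Here $w_\xi\geq0$, $V_\xi^2\leq0$ and $c_1(\ol{H})^d\geq0$.
This proves the inequality.

Suppose that $H$ is ample and $c_1(\ol{H})$ is positive. Then $w_\xi>0$ for
$\xi\in S$, and $c_1(\ol{H})^d$ is a volume form. Since $\mathcal{E}$ is
continuous, the right hand side of \eqref{eq:defect} vanishes if and only if
$V_\xi^2=0$ for all $\xi\in S$ and $\mathcal{E}(b)=0$ for all $b\in B(\CC)$.
The first condition is (a), by Lemmas~\ref{lem:finite} and \ref{lem:open}.
The second says that $u$ is constant, or equivalently harmonic, on every
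$X_b$. By Lemma~\ref{lem:infinite}, this means that $c_1(\ol{L})|_{X_b}=0$
for all $b$, which is (b).
\end{proof}

\end{document}
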